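# The Euler integral beyond first-order averaging: a converse theorem and an exact normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinzari proved that the average of the Newtonian potential of a fixed point over Kepler ellipses has a nontrivial first integral $E_0$. We determine all analytic potentials with this property, in Euclidean, spherical and hyperbolic space of any dimension. For each of them the property holds to all orders: a single analytic canonical transformation turns the unaveraged Hamiltonian into a function of the Kepler energy, $E_0$ and the axial angular momentum. For the Euclidean two-centre problem, this conjugacy extends to every mass ratio on the planetary and satellite regions. We also settle the conjecture that ends Pinzari's paper.

## 1. Introduction

### Known results

In $\mathbb R^3$, with normalised masses, put
$$H_0=\tfrac12|p|^2-\frac1{|q|},\qquad L=q\times p,\qquad E_0=|L|^2-c\cdot\Big(p\times L-\frac q{|q|}\Big),$$
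where $c\ne0$ is fixed. Write $\langle V\rangle$ for the time average of $V(q)$ over a Kepler ellipse.

Pinzari [1] proved that $E_0$ is a first integral of $\langle |q-c|^{-1}\rangle$. She also showed that this average is a function of $H_0$, $E_0$ and $L\cdot c/|c|$, a property she calls *renormalizable integrability*. In [1, §5.2] she asked whether the two-centre Hamiltonian $H_0-\mu/|q-c|$ is itself renormalizably integrable, and posed a general conjecture on the convergence of perturbative series.

The strongest extension I know is due to Pinzari and Zhao [2]. They obtain the first integral in any dimension, on spheres and hyperbolic spaces, and with a Hooke centre added midway between the two Kepler centres. Their results, like those of [1], concern particular potentials and the first order in $\mu$.

For the unaveraged two-centre problem, actions and monodromy are studied in [3]. Planar action-angle variables for small $\mu$, away from separatrices, are constructed in [4]. Periods and individual regularised energy levels are studied in [5, 6].

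### Setting

Let $X$ be $\mathbb R^d$, $\mathbb S^d$ or $\mathbb H^d$, with $d\ge2$ and curvature $\kappa=0,1,-1$. Correspondingly let $S(s)=s$, $\sin s$ or $\sinh s$, and let $C=S'$.

Fix $o,c\in X$ at distance $r>0$, with $r<\pi$ on the sphere. The *axis* is the geodesic through them. Let $\rho_0,\rho_1$ be the distances from $q$ to $o,c$, and let $\psi$ be the angle at $o$ between $q$ and $c$. Put
$$n_j=\nabla\rho_j,\qquad s_1=\rho_0+\rho_1,\qquad s_2=\rho_0-\rho_1,\qquad \Delta=S(\rho_0)S(\rho_1).$$
The Kepler Hamiltonian and its Euler integral are
$$H_0=\tfrac12|p|^2-\frac{C(\rho_0)}{S(\rho_0)},\qquad E_0=Kp\cdot p+S(r)\cos\psi,$$
where the symmetric tensor $K$ is defined by
$$Kp\cdot p=\Delta\big[(n_0\cdot n_1)|p|^2-(n_0\cdot p)(n_1\cdot p)\big].$$
In $\mathbb R^3$ these are the functions above. Let $\theta$ be the squared angular momentum about the axis, with $\theta=0$ if $d=2$.

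Fix $b\in(r,\infty]$, with $b\le2\pi-r$ on the sphere, and put $\Omega=\{s_1<b\}\setminus\{c\}$. The basic case is $\Omega=\mathbb R^3\setminus\{c\}$.

Let $\mathcal M$ be the set of points $x=(q,p)$, $q\neq o$, whose Kepler orbit is relatively compact in $\Omega$. Circular and rectilinear orbits are included. A function on a set is called analytic if it is locally the restriction of a real-analytic function.

### New results

**Theorem 1.** *Let $V$ be analytic on $\Omega$ and put $H_\mu=H_0-\mu V$. The following are equivalent.*

**(a)** *$\{\langle V\rangle,E_0\}=0$ on the non-rectilinear orbits in $\mathcal M$.*

**(b)** *There are analytic functions $f_1$ on $[r,b)$ and $f_2$ on $[-r,r]$ such that*
$$V=\frac{f_1(s_1)-f_2(s_2)}{2\Delta}\qquad\text{on }\Omega\setminus\{o\}.$$

**(c)** *There is an analytic Hamiltonian $\chi(x,\mu)$ on a neighbourhood of $\mathcal M\times\{0\}$ whose flow $\Phi_\mu$, with $\mu$ as time and $\Phi_0=\mathrm{id}$, satisfies*
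$$H_\mu\circ\Phi_\mu=N(H_0,E_0,\theta,\mu)\tag{1}$$
*for an analytic function $N$.*

*When these conditions hold, $N=H_0-\mu\langle V\rangle+O(\mu^2)$.*

Thus the normal form converges for small $\mu$ on each compact subset of $\mathcal M$, and the *unperturbed* integral $E_0$ commutes with every one of its terms. The implication (b)⇒(a) can also be obtained by the argument of [1]. The new implications are (a)⇒(b) and (b)⇒(c).

The Newtonian potential $C(\rho_1)/S(\rho_1)$ corresponds to $f_1=S$, $f_2=-S$. Pinzari's theorem is the first-order term of (1) in this case, and (1) answers her question about the two-centre problem. The Hooke potentials of [2] correspond, up to constants, to $f_1=f_2=s^4$ when $\kappa=0$ and to $f_1=f_2=C(s/2)^{-2}$ otherwise.

**Corollary.** *An analytic potential $V=F(\rho_1)$ satisfies (a) if and only if $F=k_1C/S+k_2$ with constants $k_1,k_2$. So Pinzari's integral characterises Newton's law among forces centred at $c$.*

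Indeed, (b) implies $(\partial_{\rho_0}^2-\partial_{\rho_1}^2)(\Delta V)=0$, which here reads $(SF)''=-\kappa SF$.

For the two-centre problem we can remove the smallness of $\mu$. Take $X=\mathbb R^d$, $o=0$, $b=\infty$ and $V=1/|q-c|$. Euler's integral is $E_\mu=E_0+\mu\,c\cdot(c-q)/|q-c|$. Define
$$\mathcal P_\mu=\{H_\mu<0,\ E_\mu>(1+\mu)r\},$$
$$\mathcal S_\mu=\Big\{H_\mu<0,\ \ \tfrac12H_\mu(\sigma^2-r^2)+(1-\mu)\sigma>E_\mu\ \text{ for some }\sigma\in(s_2,r]\Big\}.$$
In the plane these are the classical planetary motions and the satellite motions about $o$.

**Theorem 2.** *For every $\mu>0$, the map $\Phi_\mu$ continues to an analytic symplectic diffeomorphism from an open subset of $\mathcal M$ onto $\mathcal P_\mu\cup\mathcal S_\mu$, and (1) holds there. This region contains:*

- *the set $\{H_\mu<0,\ |E_\mu-r|>\mu r\}$;*
- *the whole component around $o$ of $\{H_\mu<-(1+\sqrt\mu)^2/r\}$.*

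The last energy bound is sharp. The unique critical point of $H_\mu$ has exactly that energy. The right side of (1) has no isolated critical point, because it is invariant under the Kepler flow, which has no equilibrium.

Finally, the conjecture in [1] concerns a Hamiltonian $h=h_0(I)+\mu f(I,\varphi,p,q,\mu)$ with two degrees of freedom and an independent first integral $g$. It asserts that the normal forms $\bar h,\bar g$ converge, and that $\bar h$ is a function of $I$ and $\bar g$. Normal forms are not unique, so convergence refers to a suitable normalisation.

**Theorem 3.** *Let $h$ as above and $g$ be analytic for $(I,p,q)$ in a domain $B\subset\mathbb R^3$, $\varphi\in\mathbb T$ and $\mu$ near $0$. Assume that $h_0'$ does not vanish, $\{h,g\}=0$, and $dh\wedge dg\not\equiv0$, the differentials being taken in the phase variables. Then an analytic Hamiltonian isotopy, defined near $B\times\mathbb T\times\{0\}$, makes both $h$ and $g$ independent of $\varphi$.*

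The second assertion of the conjecture fails for an elementary reason. Take $h=I+\mu p$ and $g=p^2$ near $p=q=0$. Any normalising isotopy gives $\bar h=I+\mu p+O(\mu^2)$ and $\bar g=p^2+O(\mu)$, so $\bar h$ is not a function of $I$ and $\bar g$. In particular, the global identity (1) does not follow from integrability alone.

The proofs use classical separation of variables and the deformation method of Moser and Deprit [7, 8]. Theorem 3 adapts Zung's construction of torus actions from period integrals [9].

## 2. Separation of variables

This section records classical formulas. Our convention is $\dot G=\{G,H\}$. Put
$$D(s)=2\int_r^sS(t)\,dt,\qquad D_i=D(s_i).$$
The function $D$ is even, and $D_1\ge0\ge D_2$. Let $\varrho$ be the distance to the axis. The laws of cosines and sines give
$$D_{1,2}=2\Delta(n_0\cdot n_1\pm1),\qquad D_1-D_2=4\Delta,\qquad D_1D_2=-4S(r)^2S(\varrho)^2.\tag{2}$$

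On the part of $\Omega$ in any open half-plane bounded by the axis, $(s_1,s_2)\in(r,b)\times(-r,r)$ are orthogonal coordinates. They satisfy $|\nabla s_1|^2=D_1/\Delta$ and $|\nabla s_2|^2=-D_2/\Delta$. The eigenvalues of $K$ are $D_2/4$ along $\nabla s_1$, $D_1/4$ along $\nabla s_2$, and $(D_1+D_2)/4$ in the remaining directions.

Let $p_i$ be conjugate to $s_i$, and put $T_i=D_ip_i^2+S(r)^2\theta/D_i$. Then, for $i=1,2$,
$$|p|^2=\frac{T_1-T_2}{\Delta},\qquad Kp\cdot p=\frac{D_i}4|p|^2-T_i,\qquad S(r)\cos\psi=S(s_i)-\frac{D_i}2\frac{C(\rho_0)}{S(\rho_0)}.$$
Hence $E_0=\frac12D_iH_0+S(s_i)-T_i$.

Now assume (b). The function
$$W=f_i(s_i)-\tfrac12D_iV=\frac{D_1f_2(s_2)-D_2f_1(s_1)}{4\Delta}$$
does not depend on $i$. Put $E_\mu=E_0+\mu W$. For parameters $\lambda=(h,e,\theta,\mu)$ define
$$R_i(s)=\tfrac h2D(s)+S(s)+\mu f_i(s)-e,\qquad P_i(s)=D(s)R_i(s)-S(r)^2\theta .$$
On phase space we substitute $h=H_\mu$ and $e=E_\mu$.

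The functions $w_1=\Delta\,p\cdot\nabla s_1$ and $w_2=-\Delta\,p\cdot\nabla s_2$ equal $D_ip_i$. They are analytic over all of $\Omega\setminus\{o\}$, including the axis. The identities above say that $T_i=R_i(s_i)$. Therefore, off the axis and by continuity on it,
$$w_i^2=P_i(s_i),\qquad R_1(s_1)\ge0\ge R_2(s_2).\tag{3}$$

By rotational symmetry, $\theta$ commutes with $s_i,w_i,H_\mu,E_\mu$. Also $\{H_\mu,E_\mu\}=0$. To see this, freeze $h,e$ at their values at a given point. The two functions $T_i-R_i(s_i)$ then commute, and their differentials at that point are $\frac12D_i\,dH_\mu-dE_\mu$. So $(D_1-D_2)\{H_\mu,E_\mu\}=0$.

Finally, the eigenvalues of $K$ give
$$\begin{aligned}\{s_1,H_\mu\}&=\frac{w_1}\Delta,&\{s_2,H_\mu\}&=-\frac{w_2}\Delta,\\ \{s_1,E_\mu\}&=\frac{D_2w_1}{2\Delta},\qquad&\{s_2,E_\mu\}&=-\frac{D_1w_2}{2\Delta}.\end{aligned}\tag{4}$$
The brackets $\{w_i,H_\mu\}$ and $\{w_i,E_\mu\}$ are obtained by replacing $w_i$ with $\frac12P_i'(s_i)$ on the right sides of (4). This follows by differentiating (3) where $w_i\neq0$, and then by continuity.

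## 3. The converse: (a) implies (b)

The tensor $K$ is bilinear in the analytic vector fields $S(\rho_j)n_j$. So the one-form $\omega(v)=dV(Kv)$ is analytic on $\Omega$, including at $o$. The flow of $E_0$ commutes with the Kepler flow. Hence, on a Kepler orbit $\gamma$ of period $T$,
$$\{\langle V\rangle,E_0\}=\langle\{V,E_0\}\rangle=\frac2T\oint_\gamma\omega.$$
By (a), all these integrals vanish.

**Step 1: $\omega$ is closed.** Use the central projection chart at $o$, in which the radial coordinate is $S(\rho_0)/C(\rho_0)$. In all three geometries, $u=C(\rho_0)/S(\rho_0)$ satisfies Binet's equation $u''+u=|L|^{-2}$ as a function of the polar angle, where $L$ is the angular momentum about $o$. Thus every small ellipse with a focus at the origin of the chart is a Kepler orbit.

Fix orthonormal vectors $v_1,v_2$. Consider the ellipse with centre $a\sqrt{1-\varepsilon^2}\,v_1$ and semi-axes $av_1$ and $a\varepsilon v_2$. Apply Stokes' theorem, divide by $a^2\varepsilon$, and let $\varepsilon\to0$. With $g(t)=d\omega_{tv_1}(v_1,v_2)$ we obtain
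$$\int_{-1}^1g\big(a(1+t)\big)\sqrt{1-t^2}\,dt=0\qquad\text{for all small }a>0.$$
Expand in powers of $a$. Since $\int_{-1}^1(1+t)^n\sqrt{1-t^2}\,dt>0$, every Taylor coefficient of $g$ vanishes.

Thus $\iota_Zd\omega=0$ near $o$, where $Z$ is the radial Euler field of the chart. Cartan's formula gives $\mathcal L_Zd\omega=0$. But $\mathcal L_Z$ multiplies the degree-$n$ Taylor term of a two-form by $n+2$. So $d\omega=0$ near $o$, and by analyticity on all of $\Omega$.

**Step 2: the form of $V$.** The set $\Omega'=\Omega\cap\{s_2<r\}$ is contractible: move $(s_1,s_2)$ linearly to $(r,-r)$ in each half-plane. So there is an analytic $W$ on $\Omega'$ with $dW=-2\omega$. The eigenvalues of $K$ give
$$\partial_{s_2}\big(W+\tfrac12D_1V\big)=0,\qquad \partial_{s_1}\big(W+\tfrac12D_2V\big)=0.$$
Hence $W+\frac12D_iV=f_i(s_i)$ on each open half-plane, with $f_i$ analytic on the open interval.

Let $s_2\to-r$ for $f_1$, and $s_1\to r$ for $f_2$. The limit points lie on the axis, in $\Omega'$, and are common to all half-planes. So the $f_i$ do not depend on the half-plane. Subtracting gives $f_1(s_1)-f_2(s_2)=2\Delta V$.

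**Step 3: analyticity at the endpoints.** The formula $W=f_1(s_1)-\frac12D_1V$ extends $W$ analytically across $\Omega\cap\{s_2=r\}$. Each of the values $s_1=r$, $s_2=\pm r$ is attained at an axis point of $\Omega\setminus\{o\}$.

Take a geodesic perpendicular to the axis at such a point, with arclength $t$. Along it, $s_i$ and $W+\frac12D_iV$ are even analytic functions of $t$, hence analytic functions of $t^2$. By (2), the relevant $s_i$ has nonzero derivative with respect to $t^2$ at $0$. So $f_i$ extends analytically across that endpoint. This proves (b). ∎

## 4. The exact normal form

We first prove (c)⇒(a). Differentiating (1) at $\mu=0$ gives $-V+\{H_0,\chi\}=\partial_\mu N$. The bracket has zero average, so
$$\langle V\rangle=-\partial_\mu N(H_0,E_0,\theta,0).$$
This proves (a) and the last assertion of Theorem 1. For the rest of the section assume (b).

### 4.1 A one-dimensional lemma

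A *well* of a function $P$ is an interval $J=[a,a']$, with $a\le a'$, near which $P=(s-a)(a'-s)U$ with $U$ analytic and positive. A well is a connected component of $\{P\ge0\}$.

It carries a probability measure $m_J$. This is proportional to $ds/\sqrt P$ if $a<a'$, and is the Dirac mass if $a=a'$.

**Lemma 1.** *Let $P(s;\lambda)$ and $g(s;\lambda)$ be analytic near $J\times\{\lambda_0\}$, where $J$ is a well of $P(\cdot\,;\lambda_0)$. There are unique analytic germs $[g](\lambda)$ at $\lambda_0$ and $u(s;\lambda)$ along $J\times\{\lambda_0\}$ such that*
$$Pu'+\tfrac12P'u=g-[g].$$
*Moreover $[g](\lambda_0)=\int g\,dm_J$. For $\lambda$ near $\lambda_0$, the part of $\{P\ge0\}$ near $J$ is either empty or a well, with endpoints continuous in $\lambda$.*

*Proof.* For $\lambda$ near $\lambda_0$, the function $P$ has exactly two zeros in a thin convex complex neighbourhood of $J$. Their sum and product are analytic in $\lambda$. Thus
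$$P=(\delta-t^2)U,\qquad t=s-m,$$
with $m(\lambda)$, $\delta(\lambda)$ and $U(s;\lambda)$ analytic, and $U>0$ for real arguments. This proves the last assertion.

Put $v=u\sqrt U$ and $G=(g-[g])/\sqrt U$. The equation becomes
$$\mathcal Dv:=(\delta-t^2)v'-tv=G.$$
On a fixed annulus surrounding $J$, the function $Y=\sqrt{t^2-\delta}$ has a single-valued branch, holomorphic in $(s,\lambda)$. There $\mathcal Dv=-Y(Yv)'$. So the equation is solvable on the annulus exactly when
$$\oint\frac{G\,ds}Y=\pm2i\int_0^\pi G(m+\sqrt\delta\cos\tau)\,d\tau=0.$$
Since $U>0$, this condition determines $[g]$ uniquely and analytically, and gives the stated value at $\lambda_0$. A primitive of $G/Y$ then yields a solution $v$ on the annulus, holomorphic in $\lambda$.

Use Cauchy's formula to write $v=v_++v_-$, with $v_+$ holomorphic inside, and $v_-$ holomorphic outside and zero at infinity. Since $\mathcal D(1/t)=-\delta/t^2$, the function $\mathcal Dv_-$ also vanishes at infinity. It equals $G-\mathcal Dv_+$, which is holomorphic inside. By Liouville's theorem, $\mathcal Dv_+=G$.

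The homogeneous solutions are the multiples of $1/Y$, and only the zero multiple is holomorphic inside. This gives uniqueness. Reality of the solution follows from uniqueness. ∎

### 4.2 The generating Hamiltonian

Call $(x,\mu)$ *admissible* if each $s_i(x)$ lies in a well $J_i$ of $P_i$, and the corresponding means satisfy $[D]_1\ne[D]_2$.

The last condition is automatic if $J_1\subset[r,b)$ and $J_2\subset[-r,r]$. In that case $[D]_1\ge0\ge[D]_2$, and equality in both would force $D_1=D_2=0$, contrary to $\Delta>0$.

By (3) and Lemma 1, the admissible set $\mathcal A$ is open, and the wells vary continuously on it. At an admissible point define germs $\alpha(\lambda)$, $\beta(\lambda)$ by $[f_i]_i=\frac\alpha2[D]_i+\beta$ for $i=1,2$. Explicitly,
$$\alpha=2\,\frac{[f_1]_1-[f_2]_2}{[D]_1-[D]_2},\qquad \beta=\frac{[D]_1[f_2]_2-[D]_2[f_1]_1}{[D]_1-[D]_2}.\tag{5}$$
Lemma 1 gives unique solutions $u_i$ of
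$$P_iu_i'+\tfrac12P_i'u_i=\gamma_i,\qquad \gamma_i:=-\tfrac12\big(f_i-\tfrac\alpha2D-\beta\big).\tag{6}$$
Set
$$\chi=w_1u_1(s_1;\lambda)+w_2u_2(s_2;\lambda),\qquad\lambda=(H_\mu,E_\mu,\theta,\mu).$$
By uniqueness, these local definitions agree. They define one analytic function on $\mathcal A$.

The components of $\lambda$ commute with $H_\mu$ and $E_\mu$. So (4) and (6) give
$$\{\chi,H_\mu\}=\frac{\gamma_1(s_1)-\gamma_2(s_2)}\Delta=\alpha-V,$$
$$\{\chi,E_\mu\}=\frac{D_2\gamma_1(s_1)-D_1\gamma_2(s_2)}{2\Delta}=W-\beta.$$
Also $\{\chi,\theta\}=0$. Since $\partial_\mu H_\mu=-V$ and $\partial_\mu E_\mu=W$, the values $h,e,\theta$ along a trajectory of $\chi$ obey the closed system
$$\frac{dh}{d\mu}=-\alpha(\lambda),\qquad\frac{de}{d\mu}=\beta(\lambda),\qquad\frac{d\theta}{d\mu}=0.\tag{7}$$

### 4.3 Every point of $\mathcal M$ is admissible

**Lemma 2.** *If $x\in\mathcal M$, then $(x,0)\in\mathcal A$, and its wells depend only on $(H_0,E_0,\theta)(x)$.*

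*Proof.* At $\mu=0$, both $P_i$ equal one function $P$. It is nonzero, because its odd part is $DS$. According to the geometry, $P$ is a polynomial of degree at most four, a trigonometric polynomial of degree at most two, or $\exp(-2s)$ times a polynomial of degree at most four in $\exp s$. So it has at most four zeros in $[-r,b)$, counted with multiplicity.

Let $J_i$ be the closure of the range of $s_i$ on the Kepler orbit of $x$. Then $J_2\subset[-r,r]$ and $J_1\subset[r,b)$.

These intervals are disjoint. Otherwise the closure of the orbit would meet both the segment $[o,c]$ and its continuation beyond $c$. A non-rectilinear orbit meets each ray from $o$ at most once, and the closure of a rectilinear orbit is a segment starting at $o$. In either case the orbit would contain $c$.

If $J_i$ is not a point, both its endpoints are zeros of $P$. Indeed, at an extremum of $s_i$ we have $w_i=0$, while at a collision with $o$ we have $\theta=0$ and $D_i=0$. If $J_i$ is a point, then $w_i\equiv0$ on the orbit, so $P=P'=0$ there by (3) and the formula for $\{w_i,H_0\}$.

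This accounts for all the zeros: they are $z_1\le z_2<z_3\le z_4$, with
$$J_2=[z_1,z_2],\qquad J_1=[z_3,z_4].$$
The quotient $P/\prod_j(s-z_j)$ does not vanish on $[-r,b)$, and we claim that it is negative. If $\theta>0$, this follows from $P(r)<0$. If $\theta=0$, the orbit lies in a plane through the axis and is not at rest. So some $J_i$ has interior, and the claim follows because $P\ge0$ on it. Hence both intervals are wells. ∎

### 4.4 Proof of (b)⇒(c)

Let $\Phi_\mu$ be the maximal flow of $\chi$ in $\mathcal A$, starting from $\mathcal M\times\{0\}$. It is analytic and symplectic.

Take two initial points with the same $(H_0,E_0,\theta)$. By Lemma 2, the data $(h,e,J_1,J_2)$ of their trajectories agree at $\mu=0$. The set of $\mu$ at which they agree is closed, by continuity. It is also open, by uniqueness for (7), since $\lambda$ and the wells determine the germs $\alpha,\beta$.

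So the data agree as long as both trajectories exist, and $H_\mu\circ\Phi_\mu$ is a single-valued function $N$ of $(H_0,E_0,\theta,\mu)$. This function is the $h$-component of the solution of (7). It is analytic, by analytic dependence on initial conditions.

Thus (1) holds on the whole domain of the flow, and Theorem 1 is proved. ∎

## 5. All mass ratios: proof of Theorem 2

Now $D=s^2-r^2$, $f_1=s$ and $f_2=-s$. Therefore
$$R_{1,2}(s)=\tfrac h2(s^2-r^2)+(1\pm\mu)s-e,\qquad V=\frac2{s_1-s_2},\qquad W=\frac{r^2-s_1s_2}{s_1-s_2}.$$
Here $W=c\cdot(c-q)/|q-c|$, so $|W|\le r$. Besides $h<0$, the condition defining $\mathcal P_\mu$ is $R_1(r)<0$. The condition defining $\mathcal S_\mu$ is $R_2(\sigma)>0$ for some $\sigma\in(s_2,r]$.

We show that every point of these regions can be flowed back to $\mu=0$.

### Step 1: both regions are admissible for all $\mu\ge0$

Say that $Q$ has a *hump* on $[a,a']$ if $Q(a)=Q(a')=0$ and $Q'$ has exactly one zero in $[a,a']$, at which $Q''<0$. Then for $k\ge0$ the set $[a,a']\cap\{Q\ge k\}$ is empty or a well of $Q-k$. By Rolle's theorem, a quartic with negative leading coefficient and real zeros $z_1\le z_2<z_3\le z_4$ has humps on $[z_1,z_2]$ and $[z_3,z_4]$.

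Put $Q_i=DR_i$, so that $P_i=Q_i-r^2\theta$. It suffices to place $s_1$ in a hump of $Q_1$ inside $[r,\infty)$, and $s_2$ in a hump of $Q_2$ inside $[-r,r]$.

By (3), the concave quadratic $R_1$ has real zeros $a_-\le s_1\le a_+$. If $a_-\ge r$, then $R_1(r)\le0\le R_1'(r)$. That is, $e\ge(1+\mu)r$ and $|h|r\le1+\mu$. Consequently
$$B(s):=e-|h|(r^2-s^2)\ \ge\ (1+\mu)s^2/r\qquad(|s|\le r).\tag{8}$$

*Satellite case.* Inequality (8) would give, on $[-r,r]$,
$$R_2(s)=(1-\mu)s-\tfrac12\big(e+B(s)\big)\le(1-\mu)s-\tfrac{1+\mu}{2r}(r^2+s^2)\le0 .$$
This contradicts $R_2(\sigma)>0$. Hence $a_-<r$, and $Q_1$ has a hump on $[r,a_+]$.

Since $R_2(s_2)\le0<R_2(\sigma)$, the zeros $a,a'$ of $R_2$ satisfy $s_2\le a<\sigma<a'$. So $Q_2$ has a hump on $[-r,a]$.

*Planetary case.* Here $a_->r$, so $Q_1$ has a hump on $[a_-,a_+]$, and (8) is strict. We compute
$$Q_2'(s)=(1-\mu)(3s^2-r^2)-2sB(s).$$
For $r/\sqrt3\le|s|\le r$, this has the sign of $-s$. Indeed, apply (8) and $2t^3-3t^2+1=(1-t)^2(1+2t)\ge0$ with $t=|s|/r$.

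For $|s|<r/\sqrt3$, the function
$$\frac{Q_2'(s)}{r^2-3s^2}=-(1-\mu)-\frac{2s\big(B(0)+|h|s^2\big)}{r^2-3s^2}$$
has negative derivative, since $B(0)>0$. Therefore $Q_2$ has a hump on $[-r,r]$.

This step used only the defining inequalities, together with $s_1\ge r\ge|s_2|$, $\theta\ge0$, $P_i(s_i)\ge0$ and $R_1(s_1)\ge0\ge R_2(s_2)$.

### Step 2: bounds along the backward flow

Let $x(\nu)$ be the trajectory of $\chi$ with $x(\mu)=x\in\mathcal P_\mu\cup\mathcal S_\mu$. Follow it for decreasing $\nu\ge0$ as long as it exists and satisfies the defining strict inequalities, with $\sigma$ fixed in the satellite case. Let $\nu_*$ be the lower end of this interval.

It suffices to show that these inequalities hold uniformly, and that $q$ stays bounded and away from $o$ and $c$. The energy then bounds $p$. So the trajectory stays in a compact subset of $\mathcal A$ and reaches $\nu=0$.

By (5), $\alpha$ and $\beta$ are the means of $V$ and $W$ for the probability measure on $J_1\times J_2$ proportional to $(D_1-D_2)\,dm_{J_1}dm_{J_2}$. Thus $\alpha>0$ and $|\beta|\le r$. By (7),
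$$\frac d{d\nu}R_1(r)=r-\beta\ge0 .$$
In the satellite case, where $J_2\subset[-r,\sigma)$, we also have
$$\frac d{d\nu}R_2(\sigma)=-\tfrac\alpha2D(\sigma)-\sigma-\beta=\text{mean of }\ \frac{(s_2-\sigma)(s_1+\sigma)}{s_1-s_2}\ \le0.$$
So the defining inequality $R_1(r)<0$, or $R_2(\sigma)>0$, only improves as $\nu$ decreases. Also $h$ increases to a limit $h_*\le0$, and $e$ tends to a finite limit $e_*$.

We claim that $h_*<0$. Consider the action
$$\mathcal I(\nu)=\int_{J_1}\frac{\sqrt{P_1}}{D}\,ds.$$
By Step 1, $J_1$ contains every $s>r$ at which $P_1>0$. If $h_*=0$, then $P_1/D^2$ converges pointwise to a function asymptotic to $(1+\nu_*)/s$. Fatou's lemma then gives $\mathcal I\to\infty$. In particular $J_1$ is not a point for $\nu$ near $\nu_*$.

But then (7) and the definition of $\alpha,\beta$ give
$$\mathcal I'(\nu)=\frac12\int_{J_1}\frac{f_1-\frac\alpha2D-\beta}{\sqrt{P_1}}\,ds=0.$$
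There are no boundary terms, since each endpoint is either a zero of $\sqrt{P_1}/D$ or is fixed at $r$. This contradiction proves the claim.

Now (3) bounds $s_1$ from above. It also bounds $s_1-r$ away from zero in the planetary case, and $\sigma-s_2$ away from zero in the satellite case. So $q$ stays away from $c$.

If $\theta>0$, the inequality $D_1R_1(s_1)\ge r^2\theta$ again bounds $s_1-r$ away from zero. Since $2|q|\ge s_1-r$, the point $q$ stays away from $o$, except possibly for satellites with $\theta=0$.

### Step 3: satellites with $\theta=0$ stay away from $o$

In this case $q,p,c$ lie in a plane. The Hamiltonian $\chi$ is invariant under reflection in that plane, so we may assume $d=2$.

Suppose that $q\to o$ along a sequence $\nu\downarrow\nu_*$. Step 1 applies to the limiting values $(s_1,s_2,\lambda)=(r,-r,\lambda_*)$. It gives wells $[r,a_+]$ and $[-r,a]$, which are the limits of the wells along the trajectory. Put
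$$A_1=R_1(r),\qquad A_2=-R_2(-r),\qquad\text{so that }A_1+A_2=2r.$$
Since $A_1,A_2$ cannot both vanish, the limiting wells are not both points. Hence $[D]_1\neq[D]_2$ at $\lambda_*$. By Lemma 1, one pair $u_1,u_2$, analytic near the limiting wells and $\lambda_*$, represents $\chi$ along the trajectory for all $\nu$ near $\nu_*$.

Evaluate (6) at $s=r$ for $i=1$, and at $s=-r$ for $i=2$. This gives
$$rA_1u_1(r)=rA_2u_2(-r)=\tfrac12(\beta-r).$$
With the analytic function $k(\lambda)=(u_1(r)+u_2(-r))/(2r)$, it follows that
$$u_1(r)=kA_2,\qquad u_2(-r)=kA_1.\tag{9}$$

Introduce $z=(\xi,\eta)$ by $s_1=r\cosh\xi$, $s_2=-r\cos\eta$. These coordinates doubly cover a punctured neighbourhood of $o$, and $\Delta$ is comparable to $|z|^2$. The conjugate momenta $y=(y_1,y_2)$ satisfy
$$w_1=ry_1\sinh\xi,\quad w_2=-ry_2\sin\eta,\quad y_1^2=R_1(s_1),\quad y_2^2=-R_2(s_2).$$
In particular $y$ is bounded, and $A_j=y_j^2+O(|z|^2)$. Put $\ell=\xi y_2-\eta y_1$. By (9),
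$$\chi=rk\,y_1y_2\,\ell+O(|z|^3),$$
where the remainder is analytic in $(z,y,h,e,\nu)$.

Let $G=(G_0,\dots,G_4)$ consist of $\ell$ and the four cubic monomials in $z$. We have shown that
$$\chi=\sum_jb_j(z,y,H_\nu,E_\nu,\nu)\,G_j$$
with $b_j$ analytic, also at $z=0$.

Each bracket $\{G_i,G_j\}$ is a linear combination of the components of $G$, because $\ell$ generates rotations. By (4),
$$\{z,H_\nu\}=y/\Delta,\qquad\{y,H_\nu\}=O(|z|)/\Delta,$$
and $\{z,E_\nu\}$, $\{y,E_\nu\}$ are bounded. So every $\{G_i,H_\nu\}$ and $\{G_i,E_\nu\}$ is bounded. For $G_0=\ell$ this uses the cancellation of the two terms $y_1y_2/\Delta$.

It follows that every $\{G_i,b_j\}$ is bounded, and
$$\frac{dG_i}{d\nu}=\sum_j\big(b_j\{G_i,G_j\}+G_j\{G_i,b_j\}\big)=O(|G|).$$
This estimate is uniform for $0<|z|\le\varepsilon$ and $\nu_*<\nu\le\nu_*+\varepsilon$, if $\varepsilon$ is small.

Each passage through this region begins either at $|z|=\varepsilon$ or at $\nu=\nu_*+\varepsilon$. Gronwall's inequality therefore bounds $|G|$ below, uniformly over all passages. Since $|G|=O(|z|)$, this contradicts $q\to o$.

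### Step 4: conclusion

The trajectory reaches a point $x(0)\in\mathcal P_0\cup\mathcal S_0$. Its Kepler orbit has negative energy, and by (3) it stays in $\{s_1\ge a_->r\}$ or in $\{s_2\le a<r\}$. So $x(0)\in\mathcal M$ and $x=\Phi_\mu(x(0))$. Identity (1) holds by §4.4.

It remains to check the two inclusions. If $h<0$ and $e<(1-\mu)r$, then $R_2(r)>0$. Hence $s_2<r$ by (3), and we may take $\sigma=r$. With the definition of $\mathcal P_\mu$, this gives the first inclusion.

For the second, let $h<-(1+\sqrt\mu)^2/r$ and put $\sigma=r(1-\sqrt\mu)/(1+\sqrt\mu)$. Since $s_1\ge r$,
$$R_1(s_1)-R_2(\sigma)=\frac{s_1^2-\sigma^2}2\Big(h+\frac2{s_1+\sigma}+\frac{2\mu}{s_1-\sigma}\Big)<0 .$$
By (3), $R_2(\sigma)>0$ and $s_2\ne\sigma$. The component around $o$ therefore has $s_2<\sigma$, and lies in $\mathcal S_\mu$. ∎

## 6. Proof of Theorem 3

One-frequency averaging gives a formal Hamiltonian $\hat\chi=\sum\mu^k\chi_k$ whose formal flow $\hat\phi$ makes $h$ independent of $\varphi$. We choose each $\chi_k$ with zero mean. Each step uses only derivatives, products, a quadrature in $\varphi$ and division by $h_0'$. So all coefficients are holomorphic on one complex neighbourhood of $B\times\mathbb T$.

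The same transformation normalises every first integral, as noted in [1, §5.2]. Indeed, by induction, each coefficient $\bar g_k$ of the transformed integral has $h_0'\partial_\varphi\bar g_k$ independent of $\varphi$, hence zero.

Put $\hat J=I\circ\hat\phi^{-1}=\sum\mu^kJ_k$. We first prove that $\hat J$ converges near each circle $\{b_0\}\times\mathbb T$, $b_0\in B$.

**Reduction (Poincaré).** The function $g_0=g|_{\mu=0}$ is independent of $\varphi$. If it depends only on $I$, write $g_0=F(h_0)$ locally and replace $g$ by $(g-F(h))/\mu$. This lowers the order of vanishing of $dh\wedge dg$ at $\mu=0$ by one. After finitely many such steps, and possibly a canonical exchange of $p$ and $q$, we may assume $\partial_pg_0\not\equiv0$. Let $\Sigma$ be the complex zero set of $\partial_pg_0$.

**Convergence off $\Sigma$.** Fix a small closed complex strip for $\varphi$, and a complex point $b_1\notin\Sigma$ near $b_0$. For $(I,p,q)$ near $b_1$ and small $\mu$, the level sets $\{h=a_1,\ g=a_2\}$ are holomorphic Lagrangian graphs over $(\varphi,q)$. Define
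$$\mathcal J(a_1,a_2,\mu)=\frac1{2\pi}\oint(I\,d\varphi+p\,dq)$$
along a loop in the level set that winds once in $\varphi$. This function is holomorphic. It does not depend on the loop, and it is unchanged by Hamiltonian isotopies.

Apply the flow of a truncation of $\hat\chi$, so that $h$ and $g$ become independent of $\varphi$ up to $O(\mu^n)$. In the new variables, $I$ is constant up to $O(\mu^n)$ on the loop with $q$ fixed. Hence $\mathcal J(h,g,\mu)=I+O(\mu^n)$ in those variables. Since $n$ is arbitrary, $\hat J$ is the Taylor series of $\mathcal J(h,g,\mu)$ in the original variables.

Therefore $|J_k|\le M^{k+1}$ on the product of the strip with any compact set near $b_0$ that avoids $\Sigma$, with $M$ depending on that set.

**Convergence across $\Sigma$.** Choose a complex line through $b_0$ not contained in $\Sigma$, and on it a small circle about $b_0$ that avoids $\Sigma$. Taking the other radii small enough, we get a polydisc centred at $b_0$ whose distinguished boundary avoids $\Sigma$. The maximum principle extends the bounds on $J_k$ to the whole polydisc. So $\hat J$ sums to an analytic function $J$ near $B\times\mathbb T\times\{0\}$.

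**The normalising map.** The following statements hold to all orders in $\mu$, and hence exactly:

- $J$ commutes with $h$ and with the original $g$.
- Its flow $\phi_J^t$ is $2\pi$-periodic.
- $\partial_\mu J$ has zero mean along this flow, because $\partial_\mu\hat J=\{\hat\chi,\hat J\}$.

Define
$$\chi=\frac1{2\pi}\int_0^{2\pi}t\,(\partial_\mu J)\circ\phi_J^t\,dt .$$
Integration by parts gives $\{\chi,J\}=\partial_\mu J$. So the flow $\phi_\mu$ of $\chi$ satisfies $J\circ\phi_\mu=I$. Then $h\circ\phi_\mu$ and $g\circ\phi_\mu$ commute with $I$, which means that they are independent of $\varphi$. ∎
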